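\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Exact Results for the Fidelity Susceptibility in the Aubry-Andr\'e Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fidelity susceptibility $\chi_F$ of the Aubry-Andr\'e model on a ring of $N$ sites by analytical methods. First, with a minimum of the potential on a lattice site, we find the exact adiabatic gauge potential at the critical point $\Delta=2$. The critical fidelity susceptibility averaged over all eigenstates is $[N^2-1-3\cos(\pi N/2)]/384$, whatever the frequency $p/N$. Second, for frequencies of bounded type, including the golden mean, we prove that every eigenstate has a critical fidelity susceptibility of order $N^2$. Third, for the same frequencies and with a minimum on a lattice site, we prove that the ground-state $\chi_F$ lies between two constant multiples of $1/[N^{-2}+(\Delta-2)^2]$ in a fixed neighborhood of the transition. Thus the peak has height of order $N^2$ and lies within $O(1/N)$ of the critical point, and the exponent $\nu=1$, previously extracted from $\chi_F$ by numerical data collapse, is exact with no logarithmic correction.
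\end{abstract}

\maketitle

\section{Introduction}
The fidelity susceptibility measures how fast an eigenstate changes with a control parameter~\cite{Zanardi,You}. Its peak is used to locate a quantum critical point (QCP), and the growth of the peak with the system size is used to determine the correlation length exponent $\nu$~\cite{Gu}. Both uses rest on a finite-size scaling hypothesis, which is hard to verify unless the eigenstates are known explicitly.

Wei~\cite{Wei} applied this approach to localization transitions. For the Aubry-Andr\'e (AA) model~\cite{AA} with Fibonacci sizes up to $987$, the ground-state data collapse with $\nu=1.00$, onto different curves for even and odd sizes. Later numerical work treated many particles~\cite{Cookmeyer}, spectral averages in a paired chain~\cite{Lv} and quantum sensing~\cite{Sahoo}. Recently Yi \emph{et al.}~\cite{Yi} found $\nu\simeq1$ for a family of quadratic irrational frequencies. On the analytical side, the Lyapunov exponent on the spectrum is known to be $\max\{0,\ln(\Delta/2)\}$~\cite{AA,BJ}, and a renormalization argument gives $\nu=1$ in the limit of large partial quotients~\cite{Szabo}. Neither result bounds $\chi_F$, whose spectral representation involves the squares of the very small gaps of the critical spectrum. We know of no proof that $\chi_F$ grows as $N^2$, or that its peak approaches the QCP at the rate $1/N$.

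In this work we prove these statements and extend them. (i).~At the QCP we obtain the adiabatic gauge potential~\cite{Kolo} in closed form, and from it an exact sum rule. (ii).~We show that the $N^2$ law at the QCP holds for every eigenstate and every frequency of bounded type, in both size classes of Ref.~\cite{Wei}. (iii).~For the ground state, with the phase used in Ref.~\cite{Yi} and in the even class of Ref.~\cite{Wei}, we determine $\chi_F$ up to constant factors in the whole crossover from the QCP to the extended and localized phases.

Several ingredients come from earlier work. The chiral gauge is well known~\cite{KH,WZ,JK} and was recently used for critical transport~\cite{LiYou}; symmetries built from the operator $W$ below were studied by Riedel~\cite{Riedel}. Sum and difference variables for two copies of a system go back to Ginibre~\cite{Ginibre}, and viewing a two-copy ground state as a positive matrix is Lieb's spin reflection positivity~\cite{Lieb}. Our zero modes are products of cyclic quantum dilogarithms~\cite{FK}, and the commuting matrices built from them are relatives of Baxter operators~\cite{PS} and multiplication kernels~\cite{KO}.

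The paper is organized as follows. Section~II presents the model and the chiral gauge. Section~III states the results and proves two lemmas. Sections~IV and~V treat all eigenstates, at the QCP and in the critical window. Section~VI treats the ground state, and Sec.~VII is a summary.

\section{The Aubry-Andr\'e Model}
We consider one particle on a ring of $N\ge3$ sites,
\begin{equation}
H(\Delta)=-\sum_{x}(c_x^\dagger c_{x+1}+\mathrm{h.c.})+\Delta\sum_x\cos(2\pi\alpha x+\phi)\,c_x^\dagger c_x ,
\end{equation}
where $\alpha=p/N$ is in lowest terms, $\Delta>0$ and $\phi\in\{0,\pi\}$. Replacing $p$ by $p+N$ if necessary, we take $p$ odd. Let $\bar p$ be an inverse of $p$ modulo $N$, and put $\omega=e^{2\pi i\alpha}$ and $\Delta/2=\lambda=e^g$. The QCP is $g=0$. With $(U\psi)(x)=\psi(x+1)$ and $V=-e^{i\phi}\omega^x$,
\begin{equation}
h\equiv-H=U+U^\dagger+\lambda(V+V^\dagger),\qquad UV=\omega VU .
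\end{equation}
The ground state is the top eigenvector of $h$. There are two types of ring.

In \emph{type I}, $V^N=1$. A minimum of the cosine lies on a site, and we choose the origin so that $V=\omega^x$. This covers $\phi=\pi$ for all $N$, and $\phi=0$ for even $N$. In \emph{type II}, $V^N=-1$. This is the remaining case, $\phi=0$ with $N$ odd, and is the odd class of Ref.~\cite{Wei}.

The reflection $\Pi:x\mapsto-x$ commutes with $h$. In each parity sector $h$ is tridiagonal with nonzero off-diagonal entries, so its eigenvalues there are simple. We choose real normalized eigenvectors $\psi_m$ of definite parity. They are analytic in $g$, and $\psi_0$ denotes the ground state.

We say that $\alpha$ is of \emph{bounded type} if the partial quotients of its fractional part are at most a fixed number $\bar a$. Ratios of consecutive Fibonacci numbers have $\bar a\le2$. Writing $\|\cdot\|_{\mathbb T}$ for the distance to the integers, we then have
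\begin{equation}\label{dio}
\|k\alpha\|_{\mathbb T}\ge\frac1{(\bar a+2)k},\qquad
\|k\bar p/N\|_{\mathbb T}\ge\frac1{(\bar a+2)k}\qquad(0<k<N).
\end{equation}
The first bound is standard. For the second, if $\|k\bar p/N\|_{\mathbb T}=k'/N$, then $\|k'\alpha\|_{\mathbb T}\le k/N$ and the first applies. Positive constants $c,C$ depend only on $\bar a$ and on any subscripts shown.

To pass to the chiral gauge, let $W=-VU^\dagger$. Then
\begin{equation}
h=(1-\lambda W)U+\mathrm{h.c.},\qquad UW=\omega WU,\qquad W^N=-V^N .
\end{equation}
Hence there is an orthonormal basis, labeled by $n\in\mathbb Z_N$, in which $(U\psi)(n)=\psi(n+1)$ and $W$ is diagonal with entries
\begin{equation}
w_n=e^{iu_n},\qquad u_n=2\pi(pn+\eta)/N .
\end{equation}
Here $\eta=1/2$ in type I and $\eta=0$ in type II. In this basis $h$ is a ring with no potential and with hoppings $h_{n,n+1}=b_n=1-\lambda w_n$. The step $n\to n+\bar p$ advances $u_n$ by $2\pi/N$. In type II the link with $w_n=1$ breaks at the QCP, whereas in type I the ring stays closed.

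\section{Fidelity Susceptibility and Finite-Size Scaling}
The fidelity susceptibility of the state $\psi_m$ is
\begin{equation}
\chi_F^{(m)}(\Delta)=\|\partial_\Delta\psi_m\|^2=\sum_{l\ne m}\frac{|\langle\psi_l|\partial_\Delta H|\psi_m\rangle|^2}{(E_l-E_m)^2},
\end{equation}
where the sum runs over states of the same parity. We also write $\chi_m=\|\partial_g\psi_m\|^2=\Delta^2\chi_F^{(m)}$. The scaling hypothesis used in Refs.~\cite{Wei,Yi} is
\begin{equation}\label{fss}
\chi_F^{(0)}=N^{2/\nu}\,\Phi\big((\Delta-\Delta_{\max})N^{1/\nu}\big),
\end{equation}
where $\Delta_{\max}$ is the position of the peak. We do not assume it.

\begin{theorem}\label{t1}
For type I, any $p/N$ and $\Delta=2$, let
\begin{equation}\label{X0}
X=-\frac i2\sum_{k=1}^{N-1}\frac{W^k}{\omega^k-1}.
\end{equation}
Then $X$ is Hermitian and $\partial_g\psi_m=i(X-\langle X\rangle_m)\psi_m$ for every $m$. Moreover,
\begin{equation}\label{sum}
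\frac1N\sum_m\chi_F^{(m)}(2)=\frac{N^2-1-3\cos(\pi N/2)}{384}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $\alpha$ be of bounded type. For both types of ring and every eigenstate:

(a) $\chi_F^{(m)}(2)\le CN^2$.

(b) For each $K>0$ there are $c_K>0$ and $N_K$ such that $\chi_m\ge c_KN^2$ whenever $|g|\le K/N$ and $N\ge N_K$.
\end{theorem}

\begin{theorem}\label{t3}
Let $\alpha$ be of bounded type, let the ring be of type I, and put $\xi=\min\{N,1/|g|\}$. Then $\chi_0\le C\xi^2$ for all $\Delta>0$. There are $g_0>0$ and $N_0$, depending only on $\bar a$, such that for $|g|\le g_0$ and $N\ge N_0$
\begin{equation}\label{main}
\frac{c}{N^{-2}+(\Delta-2)^2}\le\chi_F^{(0)}(\Delta)\le\frac{C}{N^{-2}+(\Delta-2)^2}.
\end{equation}
\end{theorem}

Fix a compact interval of positive $\Delta$ with $2$ in its interior. By Theorem~\ref{t3}, the maximum of $\chi_F^{(0)}$ on it is of order $N^2$, and every maximizer obeys $|\Delta_{\max}-2|=O(1/N)$. Equation~\eqref{fss} can therefore hold only with $\nu=1$ and with $\Phi(v)$ of order $1/(1+v^2)$.

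The first lemma isolates an explicit part of $\chi_m$. Define
\begin{equation}
Q(u)=\frac{\sin u}{2(\cosh g-\cos u)},\qquad
G_\kappa(u)=\sum_{k=1}^{N-1}\frac{\kappa(k)\,e^{iku}}{\omega^k-1},
\end{equation}
with $Q(0)=0$. Let $X$ be the traceless operator, diagonal in the chiral basis, with
\begin{equation}\label{inc}
X_{n+1}-X_n=Q(u_n).
\end{equation}
It exists because $Q$ is odd and the set of $u_n$ is symmetric. We expand $Q(u)=\sum_{k\ge1}e^{-k|g|}\sin ku$ and reduce $k$ modulo $N$ using $w_n^N=\mp1$. This gives
\begin{equation}\label{XF}
X_n=-iG_\kappa(u_n),\qquad
\kappa(k)=\frac{\cosh[(N/2-k)g]}{2\cosh(Ng/2)}\ \ \text{(I)},\qquad
\kappa(k)=\frac{\sinh[(N/2-k)g]}{2\sinh(Ng/2)}\ \ \text{(II)},
\end{equation}
with $g=0$ taken as a limit. In type I at $g=0$ this is Eq.~\eqref{X0}. For $|g|\le K/N$ we have $|\kappa|\le1/2$ and $|\kappa'|\le C_K/N$ on $[0,N]$.

\begin{lemma}\label{l1}
Let $h_R$ be the real ring with hoppings $|b_n|$, except that the link with $w_n=1$ in type II keeps the value $1-\lambda$. Up to a phase, $\psi_m=Df_m$, where $f_m$ is a real eigenvector of $h_R$ and $D$ is a diagonal unitary with $\partial_gD=iXD$. Consequently,
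\begin{equation}\label{split}
\chi_m=\Var_m(X)+\|\partial_gf_m\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The $b_n$ with $w_n\ne1$ never vanish, and their product is positive by conjugation symmetry. So $h=Dh_RD^\dagger$ for a diagonal unitary $D$ that is smooth in $g$. Since $\partial_g\arg b_n=-Q(u_n)$, we can choose its overall phase so that $\partial_gD=iXD$.

The identity $\Pi W\Pi=\omega W^\dagger$ shows that $D^\dagger\Pi D$ is a reflection of the chiral ring multiplied by phases. It commutes with $h_R$ and permutes the links with $w_n\neq1$, which are positive and connect all sites. Hence the phases are equal, and $\Pi^2=1$ makes them real. Eigenvalues are simple in each parity sector, so $f_m$ can be taken real. Finally, $\partial_g(Df_m)=D(iXf_m+\partial_gf_m)$. Removing the component along $Df_m$ and taking the squared norm gives Eq.~\eqref{split}, because $Xf_m$ and $\partial_gf_m$ are real and $f_m\perp\partial_gf_m$.
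\end{proof}

The second lemma controls the small denominators in $G_\kappa$. Let $\|B\|_r=[\tr(B^\dagger B)^{r/2}]^{1/r}$. For a function $G$ on the circle, let $\|G\|_*$ be the least constant such that
\begin{equation}
\big\|\big(G(v_i-v'_j)B_{ij}\big)_{ij}\big\|_4\le\|G\|_*\,\|B\|_4
\end{equation}
for all finite rectangular matrices $B$ and all real $v_i,v'_j$. This norm is submultiplicative and dominates $\sup|G|$. It is invariant under translation, reflection and complex conjugation, and $\|e^{iku}\|_*=1$. We use Macaev's theorem~\cite{GK} in the following form: for any real labels $n_i,n'_j$, the triangular truncation $B_{ij}\mapsto\mathbf 1[n_i\le n'_j]B_{ij}$ is bounded in $\|\cdot\|_4$ by an absolute constant.

Let $\theta(v)$ be $0$ for $v\le1/2$, $1$ for $v\ge1$, and linear in between. Put $\theta_j(k)=\theta(2^{-j}\min\{k,N-k\})$ and $R(w)=\sum_{k=1}^{N-1}w^k/(\omega^k-1)$.

\begin{lemma}\label{l2}
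Let $\alpha$ be of bounded type.

(a) For $\gamma\ge0$, the function $u\mapsto R(e^{-\gamma+iu})$ has $\|\cdot\|_*\le C\min\{N,1/\gamma\}$.

(b) If $|\kappa|\le1$ and $|\kappa'|\le C_K/N$ on $[0,N]$, then $\|G_\kappa\|_*\le C_K'N$, and $\|G_{\kappa(1-\theta_j)}\|_*\le C_K'2^j$ for $2^j\le N$.
\end{lemma}

\begin{proof}
We first show that a Lipschitz function $\kappa$ vanishing outside $(0,L)$, with $1\le L\le N$, satisfies
\begin{equation}\label{piece}
\|G_\kappa\|_*\le CL^2\Lip\kappa .
\end{equation}
Choose a convergent $p'/q$ of $\alpha$ with $L\le q\le(\bar a+1)L$, and put $\omega'=e^{2\pi ip'/q}$. For $0<k<q$ we have $|\omega^k-\omega'^k|\le2\pi/q$. By Eq.~\eqref{dio}, $\sum_{0<k<q}|\omega^k-1|^{-2}\le Cq^2$, and the same holds for $\omega'$. By the Cauchy-Schwarz inequality, replacing $\omega$ by $\omega'$ costs at most $Cq\sup|\kappa|\le Cq^2\Lip\kappa$.

Write $v_i=2\pi l_i/q+\epsilon_i$ and $v'_j=2\pi l'_j/q+\epsilon'_j$, with integers $l_i,l_j'$ and $|\epsilon_i|,|\epsilon_j'|\le\pi/q$. Then
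\begin{equation}
e^{ik(\epsilon_i-\epsilon'_j)}=\sum_{r,r'\ge0}\frac{(iq\epsilon_i)^r(-iq\epsilon'_j)^{r'}}{r!\,r'!}\,(k/q)^{r+r'} .
\end{equation}
The row and column factors are bounded by $\pi^r$ and $\pi^{r'}$. The function $\kappa(k)(k/q)^{r+r'}$ vanishes at both ends of $[0,q]$. By Parseval's identity for its derivative, it has a Fourier series $\sum_se_se^{2\pi isk/q}$ with $\sum_s|e_s|\le Cq(1+r+r')\Lip\kappa$. Each Fourier mode only shifts $l_i$ by $s$. It therefore remains to bound by $Cq$ the multiplier $\sigma(n_i-n_j')$, where $p'n_i\equiv l_i+s$ and $p'n_j'\equiv l_j'$ modulo $q$, and
\begin{equation}\label{saw}
\sigma(n)=\sum_{k=1}^{q-1}\frac{\omega'^{kn}}{\omega'^k-1}=\frac{q+1}2-n\qquad(1\le n\le q).
\end{equation}
The last equality holds because $\sigma$ has mean zero and $\sigma(n+1)-\sigma(n)=q\delta_{n,0}-1$ on $\mathbb Z_q$. For $n_i,n'_j\in\{1,\dots,q\}$,
\[
\sigma(n_i-n'_j)=(q+1)/2-n_i+n'_j-q\,\mathbf 1[n_i\le n'_j],
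\]
so Macaev's theorem proves Eq.~\eqref{piece}. The substitution $k\to N-k$ gives the same bound for $\kappa$ supported in $(N-L,N)$.

For general $\kappa$, use $1=\sum_{j\ge0,\,2^j<N}(\theta_j-\theta_{j+1})$ at the integers $0<k<N$. Equation~\eqref{piece} gives
\[
\|G_{\kappa(\theta_j-\theta_{j+1})}\|_*\le C\big(2^j\sup|\kappa|+4^j\sup|\kappa'|\big),
\]
with the suprema taken over $2^{j-1}\le k\le N$. Summing over $j$ proves (b). For $\kappa=e^{-\gamma k}$ the sum is at most $C\sum_{2^j<N}2^j(1+\gamma2^j)e^{-\gamma2^{j-1}}$, which proves (a).
\end{proof}

\section{The Fidelity Susceptibility at the Critical Point}
At $g=0$, every nonzero hopping obeys $\partial_g|b_n|=|b_n|/2$. In type I this gives $\partial_gh_R=h_R/2$, and so $\partial_gf_m=0$. To first order, a change of $\Delta$ is thus a rescaling of energy followed by a gauge transformation.

\begin{proof}[Proof of Theorem~\ref{t1}]
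Lemma~\ref{l1} gives $\partial_g\psi_m=i(X-\langle X\rangle_m)\psi_m$. Since the $\psi_m$ are real, the off-diagonal elements of $X$ between them are imaginary. Let a bar denote complex conjugation in the position basis. The off-diagonal part of $X$ is then $(X-\overline X)/2$, and
\begin{equation}
\sum_m\chi_m=\tfrac14\tr(X-\overline X)^2=\tfrac12\big(\tr X^2-\tr X\overline X\big).
\end{equation}
The powers of $W$ are orthogonal, so
\begin{equation}
\tr X^2=\frac N4\sum_{k=1}^{N-1}\frac1{4\sin^2(\pi kp/N)}=\frac{N(N^2-1)}{48}.
\end{equation}
Next, $W^k\overline W{}^{\,l}$ is a multiple of $V^{k-l}U^{-k-l}$. For $0<k,l<N$ it is traceless unless $k=l=N/2$. For even $N$, the term $k=N/2$ of $X$ is $X_*=iW^{N/2}/4$, with $X_*^2=1/16$. It is a multiple of the real matrix $V^{N/2}U^{N/2}$, whose square is $(-1)^{N/2}$, so $\overline{X_*}=(-1)^{N/2}X_*$. For both parities of $N$ we obtain $\tr X\overline X=N\cos(\pi N/2)/16$. Equation~\eqref{sum} follows from $\chi_F^{(m)}=\chi_m/4$.
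\end{proof}

As a check, for $N=4$ the even sector of $h$ is the spin-1 operator $2(S_x+\lambda S_z)$. The four values of $\chi_F^{(m)}(2)$ are $1/32$, $1/16$, $1/32$ and $0$. Their mean is $1/32$, as Eq.~\eqref{sum} requires.

\begin{proof}[Proof of Theorem~\ref{t2}(a)]
Lemma~\ref{l2}(b) gives $\Var_m(X)\le CN^2$, which settles type I.

In type II, $h_R$ at $g=0$ is an open chain with hoppings $|1-\omega^j|$, $0<j<N$, whose product is $N$. Label its ends $1$ and $N$, and its eigenvalues $\varepsilon_l$. Let $\mathcal P$ be its characteristic polynomial and $r_l=1/|\mathcal P'(\varepsilon_l)|$. The end-to-end element of the resolvent is $N/\mathcal P$. Taking residues and using the reflection symmetry gives $f_l(1)^2=f_l(N)^2=Nr_l$. Since $\partial_gh_R=h_R/2-|1\rangle\langle N|-|N\rangle\langle1|$, perturbation theory gives
\begin{equation}\label{link}
\|\partial_gf_m\|^2\le4N^2\sum_{l\ne m}\frac{r_lr_m}{(\varepsilon_l-\varepsilon_m)^2}.
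\end{equation}
By Chambers' relation~\cite{Chambers}, the critical Hamiltonian with twists $U^N=e^{i\varphi_1}$ and $V^N=e^{i\varphi_2}$ has characteristic polynomial $\mathcal P-2\cos\varphi_1-2\cos\varphi_2$. Hence $\mathcal P-v$ has only real roots for $-4\le v\le4$, and all critical values of $\mathcal P$ have modulus at least $4$. The $N$ branches of $\mathcal P^{-1}$ are therefore univalent on the disk of radius $4$ and have disjoint images. By Koebe's one-quarter theorem, the intervals $(\varepsilon_l-r_l,\varepsilon_l+r_l)$ are disjoint. Convexity of $1/v^2$ then gives
\[
\sum_{l\ne m}\frac{2r_l}{(\varepsilon_l-\varepsilon_m)^2}\le\int_{|v|>r_m}\frac{dv}{v^2}=\frac2{r_m}.
\]
So the right side of Eq.~\eqref{link} is at most $4N^2$.
\end{proof}

\section{The Fidelity Susceptibility in the Critical Window}
We now prove Theorem~\ref{t2}(b). By Eq.~\eqref{split}, it suffices to show that $\Var_\psi(X)\ge c_KN^2$ for every unit vector $\psi$ that is real in the position basis.

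Suppose instead that $\Var_\psi(X)/N^2\to0$ along a sequence with $N\to\infty$ and $N|g|\le K$. Let $\rho_n=|\psi(n)|^2$ in the chiral basis, and define the measure $\mu_N=\sum_n\rho_n\delta_{n/N}$ on $\mathbb R/\mathbb Z$. Passing to a subsequence, we may assume that the type is fixed, $Ng\to y$, $\bar p/N\to\beta$ modulo $1$, and $\mu_N\to\mu$ weakly. By Eq.~\eqref{dio}, $\beta$ is irrational. We show that $\mu$ is uniform, and then that this is impossible.

\emph{Step 1: an uncertainty relation.} Up to a phase, $W^{\bar p}$ is multiplication by $e^{2\pi in/N}$. The conjugate $\overline W=U^\dagger W^\dagger U^\dagger$ is a shift by two sites times a diagonal unitary. Since $\psi$ is real, $|\langle W^{l\bar p}\rangle|=|\langle\overline W{}^{\,l\bar p}\rangle|$. Hence, for each integer $l\ge1$,
\begin{equation}\label{unc}
|\hat\mu_N(l)|\le\sum_n\sqrt{\rho_n\rho_{n+2l\bar p}} .
\end{equation}

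\emph{Step 2: level sets of $X$.} Fix $l$ and let $T_n=X_{n+2l\bar p}-X_n$. Then
\[
T_{n+1}-T_n=Q(u_n+4\pi l/N)-Q(u_n).
\]
The derivative $Q'$ has the sign of $\cosh g\cos u-1$, so $Q$ decreases on $|g|<u<2\pi-|g|$. Label the links by $n=j\bar p$ with $-N/2<j\le N/2$, so that $u_n\equiv2\pi(j+\eta)/N$. There is a $J=J(K,l)$ such that the increment of $T$ is negative whenever $|j|>J$. Moreover, $Q(2\pi v/N)/N\to2\pi v/(y^2+4\pi^2v^2)$ for $v\neq0$. So for each fixed $j>J$, the increment divided by $N$ has a strictly negative limit.

Cut the ring at the $2J+1$ links with $|j|\le J$. Then $T$ decreases along each arc. The points $j\beta$ with $j>J$ are dense. Hence, for each $\delta>0$ and large $N$, $T$ drops by at least a fixed multiple of $N$ across every subarc of length $\delta N$. It follows that if $\epsilon_N\to0$, the set $\{n:|T_n|\le\epsilon_NN\}$ is covered by $2J+1$ arcs of length $o(N)$.

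\emph{Step 3: $\mu$ is uniform.} By Chebyshev's inequality we can choose $\epsilon_N\to0$ so that the sites with $|X_n-\langle X\rangle|>\epsilon_NN/2$ carry weight $o(1)$. By the Cauchy-Schwarz inequality, the terms of Eq.~\eqref{unc} that involve such a site sum to $o(1)$. The other terms have $|T_n|\le\epsilon_NN$. Along a further subsequence, the arcs of Step 2 shrink to finitely many points of $\mathbb R/\mathbb Z$. Applying the Cauchy-Schwarz inequality on small neighborhoods of these points gives
\begin{equation}\label{atoms}
|\hat\mu(l)|\le\sum_t\sqrt{\mu(\{t\})\,\mu(\{t+2l\beta\})},
\end{equation}
where the sum runs over the atoms of $\mu$. The function $t\mapsto\sqrt{\mu(\{t\})}$ is square summable and $\beta$ is irrational, so the right side tends to zero as $l\to\infty$. By Wiener's lemma, $\mu$ has no atoms. Equation~\eqref{atoms} then gives $\hat\mu(l)=0$ for all $l\ge1$, so $\mu$ is Lebesgue measure.

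\emph{Step 4: contradiction.} Fix a small $\delta>0$ and choose $j$ with $\delta N\le2^j<2\delta N$. By Lemma~\ref{l2}(b), $X_n$ differs from $Y_n=-iG_{\kappa\theta_j}(u_n)$ by at most $C_K\delta N$. The function $\kappa(k)\theta_j(k)e^{2\pi i\eta k/N}$ vanishes at $0$ and $N$ and has Lipschitz constant at most $C_K/(\delta N)$. Its Fourier coefficients on $[0,N]$ thus have absolute sum at most $C_K/\delta$. So $Y$ is a combination, with these coefficients, of translates of the sawtooth~\eqref{saw} with $q=N$. In particular, $Y/N$ has bounded size and bounded total variation as $N\to\infty$.

The distribution functions of $\mu_N$ converge uniformly to that of $\mu$. Summation by parts shows that the variances of $Y/N$ under $\mu_N$ and under the uniform distribution differ by $o(1)$. Letting $\delta\to0$, we find that the uniform variance of $X$ is also $o(N^2)$. By Eq.~\eqref{XF}, however, this variance is
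\begin{equation}
\sum_{k=1}^{N-1}\frac{\kappa(k)^2}{|\omega^k-1|^2}\ge\frac{\kappa(\bar p)^2N^2}{4\pi^2},
\end{equation}
where we take $0<\bar p<N$. Since $N|g|\le K$ and $\beta\ne1/2$, $\kappa(\bar p)$ stays away from zero. This contradiction proves Theorem~\ref{t2}(b).\qed

\section{The Fidelity Susceptibility of the Ground State}
Away from the QCP, the second term of Eq.~\eqref{split} is not explicit. We control it by representing the ground-state projector as a positive combination of explicit matrices.

In this section the ring is of type I. The ground state $\psi=\psi_0$ is positive in the position basis, and its eigenvalue $E$ of $h$ is simple. Put $P=|\psi\rangle\langle\psi|$. The discrete Fourier transform maps $h(\lambda)$ to $\lambda h(1/\lambda)$, so $\chi_0(g)=\chi_0(-g)$. The point $g=0$ is covered by Theorem~\ref{t2}, so we assume $g>0$.

\subsection{A positive representation of the ground state}
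Let $\zeta=e^{i\pi\alpha}$, a primitive $2N$-th root of unity. On functions of $s\in\mathbb Z_{2N}$, let $(\cU F)(s)=F(s+1)$ and $\cV=\zeta^s$. Put
\[
C_U=\cU+\cU^\dagger,\quad S_U=\cU-\cU^\dagger,\quad C_V=\cV+\cV^\dagger,\quad S_V=\cV-\cV^\dagger .
\]
To an $N\times N$ matrix $\Psi$ in the position basis we associate the $2N\times2N$ matrix
\begin{equation}
\widehat\Psi(s,d)=\Psi\Big(\frac{s+d}2,\frac{s-d}2\Big)\quad\text{for }s\equiv d\ (\mathrm{mod}\ 2),
\end{equation}
with all other entries zero. Then $\|\widehat\Psi\|_2=\sqrt2\|\Psi\|_2$. The image of this map consists of the matrices that commute with $\cU^N$ and $\cV^N$. Let $\mathcal E$ be the orthogonal projection onto the image, which is the average over the conjugations generated by these two operators. The addition formulas for the cosine give
\begin{align}
(h\Psi+\Psi h)^{\wedge}&=C_U\widehat\Psi C_U+\lambda C_V\widehat\Psi C_V\equiv\cL\widehat\Psi,\label{anti}\\
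(h\Psi-\Psi h)^{\wedge}&=S_U\widehat\Psi S_U^\dagger-\lambda S_V\widehat\Psi S_V^\dagger .\label{comm}
\end{align}
Let $\cA_z=zS_U+S_V$. If $\cA_zF=0$ and $|z|^2=1/\lambda$, the right side of Eq.~\eqref{comm} vanishes on $FF^\dagger$, and hence on $\mathcal E(FF^\dagger)$. Each such zero mode therefore gives a matrix that commutes with $h$.

\begin{lemma}\label{l3}
We have $\widehat P=BB^\dagger$, where $B$ is a finite matrix and each column of $B$ is a zero mode of some $\cA_z$ with $z\in\mathcal Z=\{\lambda^{-1/2}\zeta^j:j\in\mathbb Z_{2N}\}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cone of finite sums of matrices $FF^\dagger$ with $F\in\ker\cA_z$ and $z\in\mathcal Z$. It is closed, being a finite sum of closed cones of positive semidefinite matrices. From $\cU\cV=\zeta\cV\cU$ we get $S_UC_V\mp C_US_V=\zeta^{\mp1}(C_VS_U\mp S_VC_U)$, and therefore
\begin{equation}
\cA_{z\zeta^{\pm1}}\,(zC_U\pm C_V)=(z\zeta^{\pm1}C_U\pm C_V)\,\cA_z .
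\end{equation}
So if $F\in\ker\cA_z$, then $F_\pm=(zC_U\pm C_V)F$ lies in $\ker\cA_{z\zeta^{\pm1}}$. Since
\begin{equation}
\cL(FF^\dagger)=\tfrac\lambda2\big(F_+F_+^\dagger+F_-F_-^\dagger\big),
\end{equation}
the maps $e^{\tau\cL}$ with $\tau\ge0$ preserve $\mathcal C$. They also preserve positive semidefiniteness. By Eq.~\eqref{anti},
\begin{equation}\label{limit}
e^{\tau(\cL-2E)}\widehat\Psi\to\langle\psi|\Psi|\psi\rangle\,\widehat P\qquad(\tau\to\infty).
\end{equation}
Taking $\Psi=|0\rangle\langle0|$, for which $\widehat\Psi=\delta_0\delta_0^\dagger+\delta_N\delta_N^\dagger$, shows that $\widehat P\ge0$.

Let $Z_0\in\mathcal C$ be the sum over $z\in\mathcal Z$ of the orthogonal projectors onto $\ker\cA_z$. Both $\cU^N$ and $\cV^N$ map $\ker\cA_z$ onto $\ker\cA_{-z}$, so $\mathcal EZ_0=Z_0$. The range of $Z_0$ is the span of the zero modes, and the formula for $F_\pm$ shows that it is invariant under $C_U$ and $C_V$. It contains a nonzero even function of $s$, because $\cA_z$ maps the $N+1$ dimensions of even functions to the $N-1$ dimensions of odd ones. A spectral projection of $C_V$ extracts some $\delta_s+\delta_{-s}$ from this function. Applying $C_U$ and projecting again, repeatedly, we obtain $\delta_0$ and $\delta_N$.

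Thus $Z_0$ dominates a positive multiple of $\delta_0\delta_0^\dagger+\delta_N\delta_N^\dagger$. The limit~\eqref{limit} applied to $Z_0$ is therefore a positive multiple of $\widehat P$. Hence $\widehat P\in\mathcal C$.
\end{proof}

The zero modes are explicit. Let $\zeta^{1/2}=e^{i\pi\alpha/2}$ and $\mathcal W=\zeta^{1/2}\cU\cV^\dagger$. Then $\mathcal W^{2N}=1$ and $\cV\mathcal W=\zeta^{-1}\mathcal W\cV$. So there is an orthonormal basis, labeled by $n\in\mathbb Z_{2N}$, in which $\mathcal W=\zeta^{-n}$ and $(\cV F)(n)=F(n+1)$. With $t=-z\zeta^{-1/2}$,
\begin{equation}
(\cA_zF)(n)=(1-t\zeta^{-n})F(n+1)-(1-t\zeta^n)F(n-1).
\end{equation}
For $|t|<1$ the general zero mode is
\begin{equation}\label{zero}
F(n)=\Gamma_n\exp\big[-\ell(t\zeta^n)-\ell(t\zeta^{-n})\big],\qquad
\ell(w)=\sum_{k\ge1,\ N\nmid k}\frac{w^k}{k(\zeta^k-\zeta^{-k})},
\end{equation}
where $\Gamma_n$ depends only on the parity of $n$. Indeed, the exponent increases from $n-1$ to $n+1$ by $\ln(1-t\zeta^n)-\ln(1-t\zeta^{-n})$. The terms with $N\mid k$ cancel between these two logarithms. Since $\zeta^N=-1$,
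\begin{equation}\label{ell1}
\ell_1(w)\equiv w\ell'(w)=\frac{R(\zeta w)}{1+w^N}.
\end{equation}

\subsection{The upper bound}
Write $B$ in the basis of Eq.~\eqref{zero}, and let $t_j$ be the parameter of its $j$-th column. Note that $\|B\|_4^2=\|\widehat P\|_2=\sqrt2$. Define $B(\epsilon)$ by replacing each $t_j$ by $t_je^{-\epsilon/2}$ in Eq.~\eqref{zero}, keeping the constants $\Gamma$ fixed. With a prime for the derivative at $\epsilon=0$,
\begin{equation}
B'_{nj}=\tfrac12\big[\ell_1(t_j\zeta^n)+\ell_1(t_j\zeta^{-n})\big]B_{nj}.
\end{equation}
At the points $w=t_j\zeta^{\pm n}$ we have $w^{2N}=-\lambda^{-N}$, so $1/(1+w^N)=(1-w^N)/(1+\lambda^{-N})$. Equation~\eqref{ell1} and Lemma~\ref{l2}(a) with $\gamma=g/2$ therefore give
\begin{equation}
\|B'\|_4\le C\xi\,\|B\|_4 .
\end{equation}

Define $\Psi(\epsilon)$ by $\widehat\Psi(\epsilon)=\mathcal E[B(\epsilon)B(\epsilon)^\dagger]$. Then $\Psi(0)=P$. By Eq.~\eqref{comm}, $\Psi(\epsilon)$ commutes with $h(g+\epsilon)$, and so does $P(g+\epsilon)$. Differentiating both relations shows that $\Psi'-\partial_gP$ commutes with $h$. As $E$ is simple,
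\[
(1-P)\Psi'\psi=(1-P)(\partial_gP)\psi=\partial_g\psi .
\]
H\"older's inequality now gives
\begin{equation}
\sqrt{\chi_0}\le\|\Psi'\|_2\le\tfrac1{\sqrt2}\|B'B^\dagger+BB'^\dagger\|_2\le\sqrt2\,\|B'\|_4\|B\|_4\le C\xi .
\end{equation}
This is the upper bound of Theorem~\ref{t3}. No estimate of the spectral gap was needed.

\subsection{The lower bound}
Suppose that the lower bound in Eq.~\eqref{main} fails. Then $\chi_0/\xi^2\to0$ along a sequence with $N\to\infty$ and $g\to0^+$. Theorem~\ref{t2}(b) excludes subsequences on which $Ng$ is bounded, so $Ng\to\infty$. We show that $\Var_\psi(X)\ge c/g^2$ far along such a sequence, which contradicts Eq.~\eqref{split}.

\emph{Step 1: localization.} For $Ng\ge1$, Eq.~\eqref{ell1}, the geometric series and Lemma~\ref{l2}(a) give $\|\ell_1\|_*\le C/g$ on the whole circle $|w|=e^{-g/2}$. Integrating over the angle, $\ell(we^{\pm2\pi i/N})-\ell(w)$ has norm at most $C/(Ng)$.

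The operator $\cV^{2\bar p}=e^{2\pi is/N}$ shifts $n$ by $2\bar p$. This preserves the parity of $n$ and multiplies $\zeta^n$ by $e^{2\pi i/N}$. Equation~\eqref{zero} thus gives $\|(\cV^{2\bar p}-1)B\|_4\le(e^{C/(Ng)}-1)\|B\|_4$, and hence $\|(\cV^{2\bar p}-1)\widehat P\|_2\le C/(Ng)$. With $\tilde\psi=V^{\bar p}\psi$, this says that $\|\tilde\psi\otimes\tilde\psi-\psi\otimes\psi\|\le C/(Ng)$. Therefore $1-|\langle\psi|\tilde\psi\rangle|\le C/(Ng)^2$.

Now return to the chiral basis of Sec.~II, where $V=-WU$ gives $|\tilde\psi(n)|=|\psi(n+\bar p)|$. Let $a_j=|\psi(j\bar p)|$ be the amplitude at the grid point $u=2\pi(j+\frac12)/N$. We have shown that
\begin{equation}\label{H1}
\sum_j(a_{j+1}-a_j)^2\le\frac C{(Ng)^2}.
\end{equation}

\emph{Step 2: $X$ is nowhere flat.} By Eq.~\eqref{XF}, $X_n=X(u_n)$ with $X(u)=\operatorname{Im}R(e^{-g+iu})/(1+e^{-Ng})$. By Lemma~\ref{l2}(a), this function continues analytically to $|\operatorname{Im}u|\le g/2$ and is bounded there by $C/g$. For arbitrary real $u_*$, the functions
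\begin{equation}\label{family}
v\mapsto g\big[X(u_*+gv)-\langle X\rangle\big]
\end{equation}
thus form a normal family on $|\operatorname{Im}v|<1/2$. We claim that no limit along our sequence is constant.

Fix a small $\vartheta>0$, and choose a convergent $p'/q$ of $\alpha$ with $\vartheta/(\bar a+1)\le qg\le\vartheta$. Let $\delta_q=2\pi(q\alpha-p')$, so that $|\delta_q|\le2\pi/q$. At grid points, Eq.~\eqref{inc} gives
\begin{equation}\label{birk}
X(u+\delta_q)-X(u)=\sum_{l=0}^{q-1}Q(u+2\pi l\alpha).
\end{equation}
The points $-2\pi l\alpha$, $0\le l<q$, are $c/q$-separated on the circle, and one of them, $u^\circ$, is within $C/q$ of $u_*$. Compare Eq.~\eqref{birk} at the grid points nearest to $u^\circ+g$ and $u^\circ-g$. The term belonging to $u^\circ$ changes by $(1+o(1))/g$. Since $|Q'(u)|\le C/u^2$ for $|u|\le\pi$, the other terms change by at most $Cgq^2\le C\vartheta^2/g$ in total. For small $\vartheta$ the sum therefore changes by at least $1/(2g)$. So the function~\eqref{family} oscillates by at least $1/4$ on $|v|\le C/\vartheta$, which proves the claim.

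\emph{Step 3: the variance.} Divide the grid into blocks of consecutive points, each of size $M$ with $\lceil Ng\rceil\le M\le2\lceil Ng\rceil$. A block has bounded length in the variable $v$, and the grid spacing in $v$ tends to zero. A nonconstant analytic function has finitely many zeros on a compact interval. By Step 2 and compactness, for each $\delta>0$ there is an $\epsilon>0$ such that, far along the sequence, every block contains at most $\delta M$ points with $|X-\langle X\rangle|\le\epsilon/g$. On each block,
\[
\max a_j^2\le\frac2M\sum a_j^2+2M\sum(a_{j+1}-a_j)^2 .
\]
By Eq.~\eqref{H1}, those points carry total weight at most $C\delta$. Choosing $\delta$ with $C\delta\le1/2$ gives $\Var_\psi(X)\ge\epsilon^2/(2g^2)$. This completes the proof of Theorem~\ref{t3}.\qed

\section{Summary}
We have derived the finite-size behavior of the fidelity susceptibility in the AA model without a scaling hypothesis. At the QCP of a type I ring, the response of every eigenstate is a gauge transformation, which leads to the frequency-independent sum rule~\eqref{sum}. The even and odd classes of Ref.~\cite{Wei} correspond to a closed and a broken chiral ring. In both, every eigenstate has a critical susceptibility of order $N^2$ for frequencies of bounded type. Since the quantum Fisher information is $4\chi_F$, this also proves the Heisenberg scaling seen numerically in Ref.~\cite{Sahoo}. For the type I ground state, Eq.~\eqref{main} fixes the height, position and tails of the peak up to constant factors.

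Some questions remain open here. The constants in our lower bounds come from compactness and are not explicit, and we have not shown that $\chi_F/N^2$ converges to a scaling function. For type II rings the upper bound is proved only at the QCP. We have not addressed the dynamical exponent or the Anderson model, which Ref.~\cite{Wei} also treats.

\end{document}
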